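\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Spherical metrics on tori with four singularities]{Classification of spherical metrics on tori with four singularities in arbitrary position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical metrics on a torus $E_\tau$ with cone angle $4\pi$ at four points correspond to solutions of
\[
\Delta u+e^u=4\pi(\delta_{p_0}+\delta_{p_1}+\delta_{p_2}+\delta_{p_3})\quad\text{on }E_\tau .
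\]
Fu and Lin classified the solutions when the $p_i$ are the half periods, and found either no or six one-parameter families. We remove the restriction on the points.
\begin{enumerate}
\item For any four points on any torus, the one-parameter families are determined by one explicit equation in theta functions. Three-parameter families occur only for translates of the half periods.
\item If the Green function has five critical points, every other configuration close to the half periods carries at least $7$ and at most $15$ families. Both bounds are optimal.
\item The number of families is bounded by an explicit absolute constant.
\end{enumerate}
We also bound the number of one-parameter families for any $2n$ points, repetitions allowed, in terms of $n$ alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical problem asks for all conformal metrics of curvature $1$ on a compact Riemann surface with given conic points and angles. We study it on the torus $E_\tau=\C/\Lambda$, where $\Lambda=\Z+\Z\tau$ and $\tau$ lies in the upper half plane $\HH$. The metric $\frac12e^u|dz|^2$ has curvature $1$ and angle $4\pi$ at four distinct points $p_0,\dots,p_3$ exactly when
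\begin{equation}\label{mfe}
\Delta u+e^u=4\pi\sum_{i=0}^3\delta_{p_i}\qquad\text{on }E_\tau .
\end{equation}
By Liouville's theorem, a solution has the form
\begin{equation}\label{liou}
u=\log\frac{8|h'|^2}{(1+|h|^2)^2},
\end{equation}
where the \emph{developing map} $h$ is meromorphic on $\C$ and unique up to $SU(2)$. As recalled in Section~\ref{sec-dev}, it can be normalized so that each period multiplies it by a constant of modulus $1$.

In the terminology of \cite{FL}, $u$ is \emph{special} if $h$ is elliptic, and \emph{nonspecial} otherwise. A special solution lies in the three-parameter family with developing maps $M\circ h$, $M\in SL(2,\C)$. A nonspecial one lies in the one-parameter family with developing maps $e^th$, $t\in\R$. We write $N$ for the number of nonspecial families.

Let $G$ be the Green function of $E_\tau$ with pole at $0$, and let $E_\tau[2]$ be the set of the four half periods, including $0$. We use the following known facts.

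\begin{Theorem}[\cite{LW,LW2,Lin,CFL}; see also \cite{BE} and {\cite[\S6]{FL}}]\label{thmA}
The critical points of $G$ are the three nonzero half periods and at most one further pair $\pm v_*$. The set $\EE$ of those $\tau$ for which this pair exists is open.
\begin{enumerate}
\item If $\tau\notin\partial\EE$, all critical points are nondegenerate. If $\tau\in\EE$, the three half periods are saddle points.
\item If $p\notin E_\tau[2]$, then $G(z+p)+G(z-p)$ has at most $10$ critical points.
\end{enumerate}
\end{Theorem}

Our starting point is the main theorem of Fu and Lin.

\begin{Theorem}[\cite{FL}]\label{thmB}
Let $\{p_0,\dots,p_3\}=E_\tau[2]$. The special solutions of \eqref{mfe} form one copy of $SL(2,\C)/SU(2)$. Moreover $N=6$ if $\tau\in\EE$, and $N=0$ otherwise.
\end{Theorem}

They also announce that $N\ge6$ for nearby configurations when $\tau\in\EE$. Sharp counts are known for a few other sources. For two points of angle $4\pi$ there are at most three families \cite{CFL}. For the source $8\pi n\delta_0$, Eremenko \cite{Er} proved finiteness, and Chen and Lin \cite{CL} recently proved that there are at most $n$ families. For arbitrary positions, Chou, Wang and Wu \cite{CWW} constructed spectral curves and pre-modular forms that encode the monodromy, and left the unitary problem to later work.

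To state our results, we translate the points and choose representatives in $\C$ with $p_0+p_1+p_2+p_3=0$. Let $\theta_1,\dots,\theta_4$ be the Jacobi theta functions for the lattice $\Lambda$. Their zeros in $E_\tau$ are
\[
w_1=0,\qquad w_2=\tfrac12,\qquad w_3=\tfrac{1+\tau}2,\qquad w_4=\tfrac\tau2 .
\]
Put $\lambda_i=p_0+p_i$ for $i=1,2,3$, and
\[
q_j=\theta_j(\lambda_1)\theta_j(\lambda_2)\theta_j(\lambda_3),\qquad J=\{j: q_j\ne0\},\qquad k=|J|-1 .
\]
The $\lambda_i$ are distinct in $E_\tau$. Hence $k\in\{0,1,2,3\}$ is the number of the three relations
\[
p_0+p_1=p_2+p_3,\qquad p_0+p_2=p_1+p_3,\qquad p_0+p_3=p_1+p_2
\]
that \emph{fail} in $E_\tau$. Thus $k=0$ exactly for the translates of $E_\tau[2]$, and $k\le1$ exactly when the configuration is invariant under translation by a nonzero half period.

We always write $v=r+s\tau$ with $r,s\in\R$. For $v\notin\frac12\Lambda$ define
\begin{equation}\label{defF}
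F(v)=\sum_{j\in J}(-1)^j\frac{q_j^2}{D_j(v)^2},\qquad\text{where }\ D_j(v)=\theta_j'(v)+2\pi i s\,\theta_j(v),
\end{equation}
with $F(v)=\infty$ if a denominator vanishes. The vanishing of $F$ or of $D_j$ depends only on the class $\pm v$ in $E_\tau$.

\begin{theorem}\label{main1}
Let $\tau\in\HH$ and let $p_0,\dots,p_3$ be any four distinct points, normalized as above.
\begin{enumerate}
\item Special solutions of \eqref{mfe} exist if and only if the points form a translate of $E_\tau[2]$. Their developing maps are then $M\circ\wp(z-p_0)$, $M\in SL(2,\C)$.
\item The sum of the zeros of the normalized developing map attaches to each nonspecial family a class $\pm v$ with $v\in E_\tau\setminus E_\tau[2]$. The number of families with a given class is
\[
\nu(v)=\begin{cases}
1&\text{if }F(v)=0,\\
2&\text{if }F(v)\ne0\text{ and }D_j(v)=0\text{ for some }j\notin J,\\
0&\text{otherwise.}
\end{cases}
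\]
\item These families are generated by the developing maps
\[
h(z)=e^{-4\pi isz}\,\frac{\theta_1(z-\frac v2-a)\,\theta_1(z-\frac v2+a)}{\theta_1(z+\frac v2-a')\,\theta_1(z+\frac v2+a')},
\]
where $a,a'$ are such that $\big(D_j(v)\theta_j(a+a')\theta_j(a-a')\big)_{j=1}^4$ is a nonzero multiple of $(q_j)_{j=1}^4$.
\end{enumerate}
\end{theorem}

Outside $E_\tau[2]$, the function $D_j$ vanishes only when $\tau\in\EE$, and then exactly at $\pm v_*+w_j$. Theorem~\ref{thmB} is the case $k=0$: the sum \eqref{defF} has a single term and no zeros, and for $\tau\in\EE$ each of the three missing indices contributes two families. The alternative $\nu(v)=2$ is an analogue of the non-even families found in \cite{KLW,KL} for sources at $0,\pm p$.

Our second result shows that the number six does not survive any small change in the shape of the configuration.

\begin{theorem}\label{main2}
\begin{enumerate}
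\item Let $\tau\in\EE$. Every configuration that is sufficiently close to $E_\tau[2]$, and is not a translate of it, satisfies
\[
7\le N\le 4k+3\le15 .
\]
In particular $N=7$ when $k=1$.
\item If $\tau=\frac12+ib$ with $b$ large, then $\tau\in\EE$, and for each $k\in\{1,2,3\}$ the value $N=4k+3$ occurs arbitrarily close to $E_\tau[2]$. The value $15$ occurs on an open set of configurations.
\item Let $\tau\notin\overline\EE$. Arbitrarily close to $E_\tau[2]$ there are open sets of configurations for which \eqref{mfe} has no solution at all.
\end{enumerate}
\end{theorem}

The last result is global. Its third part concerns the equation
\begin{equation}\label{mfen}
\Delta u+e^u=4\pi\sum_{i=0}^{2n-1}\delta_{p_i}\qquad\text{on }E_\tau,
\end{equation}
in which repeated points are allowed. Special and nonspecial solutions are defined as before.

\begin{theorem}\label{main3}
Let $\tau\in\HH$.
\begin{enumerate}
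\item For any four distinct points, $N\le882$.
\item If $k=1$, then $N\le7$, and this bound is optimal.
\item For any $2n$ points, \eqref{mfen} has at most $n^2\binom{2n}{n}^5$ nonspecial families.
\end{enumerate}
\end{theorem}

We do not claim that the bounds in (1) and (3) are close to optimal. The largest value of $N$ for four points lies between $15$ and $882$. We expect it to be $15$, but we prove the bound $4k+3$ only near the half periods and for $k=1$.

The description of solutions by developing maps follows \cite{LW,CLW}. Wronskians of theta functions were studied in \cite{TV}. What is particular to four points is that Jacobi's quartic identity diagonalizes the Wronskian, which gives \eqref{defF}.

For Theorem~\ref{main3} we intersect an algebraic curve in the universal vector extension of $E_\tau$ with the maximal compact subgroup. Such intersections are finite by Corvaja, Masser and Zannier \cite{CMZ}, and Jones and Schmidt \cite{JS} bounded them effectively by Pfaffian methods. We prove the estimate that we need directly, by a Rolle argument in the style of Khovanskii \cite{Kh}.

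Section~\ref{sec-dev} reduces \eqref{mfen} to a Wronskian equation. Theorem~\ref{main1} is proved in Section~\ref{sec-class}, Theorem~\ref{main2} in Section~\ref{sec-near}, and Theorem~\ref{main3} in Section~\ref{sec-bound}.

\section{Developing maps and associated Wronskians}\label{sec-dev}

In this section we treat \eqref{mfen}, normalized by $\sum p_i=0$. Recall that
\[
\theta_1(z+1)=-\theta_1(z),\qquad\theta_1(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta_1(z).
\]
Let $\Theta_v$ be the $n$-dimensional space of entire functions with
\[
f(z+1)=(-1)^nf(z),\qquad f(z+\tau)=(-1)^ne^{-\pi in\tau-2\pi i(nz-v)}f(z).
\]
Its elements are the multiples of the products $\prod_{i=1}^n\theta_1(z-a_i)$ with $\sum a_i=v$. For $f\in\Theta_v$, $g\in\Theta_{-v}$ and $c\in\C$ put
\[
W_c(f,g)=f'g-fg'+2cfg,\qquad \Pi(z)=\prod_i\theta_1(z-p_i).
\]
The functions $W_c(f,g)$ and $\Pi$ lie in the same $2n$-dimensional space of theta functions.

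\begin{proposition}\label{prop-W}
Choose one representative $v\in\C$ of each class $\pm v$ in $E_\tau\setminus E_\tau[2]$. The nonspecial families of \eqref{mfen} correspond bijectively to the triples $(v,[f],[g])$ such that $[f]\in\PP\Theta_v$ and $[g]\in\PP\Theta_{-v}$ have no common zero and
\begin{equation}\label{wr}
W_c(f,g)\in\C^*\Pi,\qquad c=-2\pi is .
\end{equation}
The family is generated by $h=e^{2cz}f/g$. If the $p_i$ are distinct, \eqref{wr} already excludes common zeros.
\end{proposition}

\begin{proof}
Let $h$ be a developing map of a solution. Its ramification divisor is $\sum p_i$. Analytic continuation of $(h/\sqrt{h'},1/\sqrt{h'})$ gives a representation of the fundamental group of the punctured torus in $SU(2)$. A small loop around a point that occurs $m$ times acts by $(-1)^m$. The total multiplicity is even, so the images of the two periods commute and can be diagonalized together. We may therefore assume that each period multiplies $h$ by a constant of modulus $1$.

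Then $h'/h$ is elliptic. Its divisor is $\sum p_i-\sum a_i-\sum b_i$, where $a_i$ and $b_i$ are the zeros and poles of $h$ with multiplicity. By the residue theorem there are equally many zeros and poles, hence $n$ of each. By Abel's theorem $\sum a_i=-\sum b_i$ in $E_\tau$.

Let $v$ be any lift of $\sum a_i$, and choose $f\in\Theta_v$ and $g\in\Theta_{-v}$ with zeros $a_i$ and $b_i$. The logarithmic derivative of $hg/f$ is elliptic and has no poles. So, after rescaling $f$, we have $h=e^{2cz}f/g$ for some $c$. The multipliers of $h$ are $e^{2c}$ and $e^{2c\tau+4\pi iv}$. Both have modulus $1$ exactly when $c=-2\pi is$, and they are then $e^{-4\pi is}$ and $e^{4\pi ir}$. Thus the solution is special exactly when $v\in\frac12\Lambda$. Since $h'=e^{2cz}W_c(f,g)/g^2$, the functions $W_c(f,g)$ and $\Pi$ have the same divisor. This gives \eqref{wr}.

Conversely, if $f,g$ have no common zero and satisfy \eqref{wr}, then \eqref{liou} becomes
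\[
u=\log\frac{8|W_c(f,g)|^2}{(|e^{cz}f|^2+|e^{-cz}g|^2)^2}.
\]
This function is doubly periodic and solves \eqref{mfen}.

If $v\notin\frac12\Lambda$, the monodromy of $h$ fixes only $0$ and $\infty$. So the normalized developing maps of the family are exactly the maps $Ch^{\pm1}$, $C\in\C^*$. Inversion replaces $v$ by $-v\neq v$ in $E_\tau$. This proves the bijection. Finally, a common zero of $f$ and $g$ is a multiple zero of $W_c(f,g)$.
\end{proof}

\section{Theta functions and the classification}\label{sec-class}

Let $n=2$ and $b=\im\tau$. Under $v\mapsto v+1$ and $v\mapsto v+\tau$, the function $D_j$ acquires the same factors as $\theta_j$. These factors depend on $j$ only through signs, and the four sign patterns are different. Also $D_1$ is even, and $D_2,D_3,D_4$ are odd.

Up to an additive constant, $G(v-w_j)=-\frac1{2\pi}\log|\theta_j(v)|+\frac{(\im v)^2}{2b}$. Therefore
\begin{equation}\label{DG}
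D_j(v)=-4\pi\,\theta_j(v)\,G_z(v-w_j)\quad(v\ne w_j),\qquad D_j(w_j)\ne0 .
\end{equation}
By Theorem~\ref{thmA}, the zeros of $D_j$ are the three half periods other than $w_j$ and, if $\tau\in\EE$, the points $\pm v_*+w_j$.

For $i\ne j$, the function $(\theta_i/\theta_j)^2$ is even and elliptic of order $2$, so its critical points are the half periods. Hence
\begin{equation}\label{distinct}
\text{the four numbers }\theta_j'(v)/\theta_j(v)\text{ are distinct for }v\notin E_\tau[2].
\end{equation}
In particular, at most one $D_j$ vanishes at such a point.

Put $y_j(a,a')=\theta_j(a+a')\theta_j(a-a')$, $A_j=\theta_j(2a|2\tau)$ and $A_j'=\theta_j(2a'|2\tau)$. The classical product formulas read
\begin{equation}\label{prod}
\begin{aligned}
y_1&=A_3A_2'-A_2A_3',& y_2&=A_3A_2'+A_2A_3',\\
y_3&=A_3A_3'+A_2A_2',& y_4&=A_3A_3'-A_2A_2'.
\end{aligned}
\end{equation}
The map $a\mapsto[A_2:A_3]$ identifies $E_\tau/\pm$ with $\PP^1$. So \eqref{prod} is a Segre embedding, and $(\pm a,\pm a')\mapsto[y]$ is a bijection from $(E_\tau/\pm)^2$ onto the quadric
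\[
Q=\Big\{[y]\in\PP^3:\ \sum_{j=1}^4(-1)^jy_j^2=0\Big\}.
\]

Let $(\epsilon_1,\dots,\epsilon_4)=(-1,-1,1,-1)$. Jacobi's identity \cite[\S21.22]{WW} states that, whenever $\sum p_i=0$,
\begin{equation}\label{jac}
2\prod_{i=0}^3\theta_1(z-p_i)=\sum_{j=1}^4\epsilon_j\,\theta_j(\lambda_1)\theta_j(\lambda_2)\theta_j(\lambda_3)\,\theta_j(2z).
\end{equation}
To check it, apply \eqref{prod} to $\theta_1(z-p_0)\theta_1(z-p_1)$ and $\theta_1(z-p_2)\theta_1(z-p_3)$ on the left, and to $\theta_j(2z)\theta_j(\lambda_1)$ and $\theta_j(\lambda_2)\theta_j(\lambda_3)$ on the right.

\begin{lemma}\label{lem-diag}
Let $f=\theta_1(z-\frac v2-a)\theta_1(z-\frac v2+a)$ and $g=\theta_1(z+\frac v2-a')\theta_1(z+\frac v2+a')$. Then
\[
W_c(f,g)=-\sum_{j=1}^4\epsilon_j\big(\theta_j'(v)-c\,\theta_j(v)\big)\,y_j(a,a')\,\theta_j(2z).
\]
\end{lemma}

\begin{proof}
Apply \eqref{jac} to the points $\frac v2\pm a-x$ and $-\frac v2\pm a'+x$. For them $\lambda=(v-2x,a+a',a-a')$, so
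\[
e^{2cx}f(z+x)g(z-x)=\frac{e^{2cx}}2\sum_j\epsilon_j\,\theta_j(v-2x)\,y_j(a,a')\,\theta_j(2z).
\]
Now differentiate with respect to $x$ at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The developing map of a special solution is elliptic of order $2$. It is therefore a M\"obius transform of some $\wp(z-z_0)$, and its critical set is $z_0+E_\tau[2]$. We may take $z_0=p_0$, because translation by a half period changes $\wp$ by a M\"obius map. Conversely, each such map gives a solution. This proves (1).

Fix $v\notin\frac12\Lambda$. The pairs $([f],[g])$ correspond bijectively to the pairs $(\pm a,\pm a')$, and so to the points of $Q$. The functions $\theta_j(2z)$ are linearly independent. By \eqref{jac} and Lemma~\ref{lem-diag}, condition \eqref{wr} says that $(D_j(v)y_j)_j$ is a nonzero multiple of $(q_j)_j$. This proves (3). It also shows that $\nu(v)$ is the number of $y\in\C^4$ with
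\[
D_j(v)\,y_j=q_j\quad(1\le j\le4),\qquad\sum_j(-1)^jy_j^2=0 .
\]
There are three cases.
\begin{itemize}
\item If no $D_j(v)$ vanishes, then $y$ is determined, and the last equation is $F(v)=0$.
\item If $D_j(v)=0$ with $j\in J$, there is no solution.
\item If $D_j(v)=0$ with $j\notin J$, the other three coordinates are determined by \eqref{distinct}. The last equation becomes $(-1)^jy_j^2=-F(v)$. It has two solutions if $F(v)\neq0$, and one if $F(v)=0$.
\end{itemize}
This proves (2).
\end{proof}

\section{Configurations near the half periods}\label{sec-near}

The half periods correspond to $\lambda=(\frac12,-\frac{1+\tau}2,\frac\tau2)$. At this point $q_1\ne0$. Each of $q_2,q_3,q_4$ has exactly one vanishing factor, and the three factors have simple zeros in $\lambda_1,\lambda_2,\lambda_3$ respectively. Hence $q_2/q_1,q_3/q_1,q_4/q_1$ are local coordinates on the space of normalized configurations. Put
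\[
t_j=(-1)^jq_j^2/q_1^2\qquad(j=2,3,4).
\]
Every small $t\in\C^3$ occurs, and $k$ is the number of nonzero $t_j$. The equation $F(v)=0$ becomes
\begin{equation}\label{Psi}
\sum_{j:\ t_j\ne0}t_j\,\frac{D_1(v)^2}{D_j(v)^2}=1 .
\end{equation}

For $j=2,3,4$, the function $D_j/D_1$ is odd and real analytic near $0$. If $\theta_j''(0)\ne0$, its linear part is
\begin{equation}\label{tauj}
\gamma_j(r+\tau_js),\qquad\gamma_j=\frac{\theta_j''(0)}{\theta_1'(0)},\qquad\tau_j=\tau+2\pi i\,\frac{\theta_j(0)}{\theta_j''(0)} .
\end{equation}
The real Jacobian of $G_z$ is $-\frac14\det D^2G$, and $\Delta G>0$. By \eqref{DG}, the point $w_j$ is therefore a nondegenerate saddle of $G$ if $\im\tau_j>0$, and a nondegenerate minimum if $\im\tau_j<0$. It is degenerate if $\im\tau_j=0$ or $\theta_j''(0)=0$. The $\tau_j$ are distinct, because $\theta_j''(0)/\theta_j(0)+\wp(w_j)$ does not depend on $j$.

For $\tau\notin\partial\EE$ and $\mathbf a=(a_2,a_3,a_4)\in\C^3$, define the closed curve
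\[
\Phi_{\mathbf a}(\vartheta)=\sum_{j=2}^4\frac{a_j}{(\cos\vartheta+\tau_j\sin\vartheta)^2},\qquad\vartheta\in\R/\pi\Z .
\]

\begin{lemma}\label{lem-red}
Let $\tau\notin\partial\EE$ and $t_j=\varepsilon\gamma_j^2a_j$, where $|\mathbf a|=1$ and $\varepsilon>0$ is small. There are smooth curves $\Phi_{\mathbf a,\varepsilon}:\R/\pi\Z\to\C$ such that
\[
N=N_0+\#\{\vartheta:\ \Phi_{\mathbf a,\varepsilon}(\vartheta)\in(0,\infty)\},
\]
where $N_0=6$ if $\tau\in\EE$ and $N_0=0$ otherwise. As $\varepsilon\to0$, they converge to $\Phi_{\mathbf a}$ in $C^\infty$, uniformly in $\mathbf a$.
\end{lemma}

\begin{proof}
Near a nonzero half period $w$ we have $D_1=O(|v-w|)$, while nondegeneracy gives $|D_j|\ge\mathrm{const}\cdot|v-w|$. So $D_1/D_j$ is bounded outside any neighbourhood of $0$ and, if $\tau\in\EE$, of $\pm v_*+w_j$. For small $\varepsilon$, all solutions of \eqref{Psi} thus lie in fixed small neighbourhoods of these points.

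Let $\tau\in\EE$ and $j\in\{2,3,4\}$. By nondegeneracy, $\xi=D_j/D_1$ is a smooth local coordinate centred at $v_*+w_j$. If $t_j\ne0$, then \eqref{Psi} reads
\[
\xi=\pm\sqrt{t_j}\,\Big(1-\sum_{i\ne1,j}t_iD_1^2/D_i^2\Big)^{-1/2}.
\]
By the contraction principle there is exactly one solution for each sign, and the two solutions are different. If $t_j=0$, then \eqref{Psi} has no solution in this neighbourhood, and $\nu(v_*+w_j)=2$. In either case each $j$ contributes two families. This accounts for $N_0$.

Near $0$, put $(r,s)=\sqrt X(\cos\vartheta,\sin\vartheta)$. The classes $\pm v\ne0$ correspond to pairs with $X>0$ and $\vartheta\in\R/\pi\Z$. Since $D_j/D_1$ is odd with nondegenerate linear part, \eqref{Psi} takes the form
\[
X=\varepsilon\,\Phi(X,\vartheta;\mathbf a).
\]
Here $\Phi$ is real analytic for $|X|\le\delta$, linear in $\mathbf a$, and $\Phi(0,\vartheta;\mathbf a)=\Phi_{\mathbf a}(\vartheta)$. The real part of this equation has a unique solution $X=X(\vartheta)\in[-\delta,\delta]$, which is $O(\varepsilon)$ with all its derivatives. Set $\Phi_{\mathbf a,\varepsilon}(\vartheta)=\Phi(X(\vartheta),\vartheta;\mathbf a)$. The remaining conditions are $\im\Phi_{\mathbf a,\varepsilon}=0$ and $X=\varepsilon\re\Phi_{\mathbf a,\varepsilon}>0$.
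\end{proof}

\begin{lemma}\label{lem-cross}
Let $\tau\in\EE$, and let $\mathbf a\ne0$ have at most $k$ nonzero entries. Every closed curve sufficiently close to $\Phi_{\mathbf a}$ in $C^{10}$ meets $(0,\infty)$ for at least $1$ and at most $4k-3$ values of $\vartheta$.
\end{lemma}

\begin{proof}
The $\tau_j$ are distinct points of $\HH$. After clearing denominators, $\im\Phi_{\mathbf a}$ becomes a real homogeneous form in $(\cos\vartheta,\sin\vartheta)$ of degree at most $4k-2$. This form is nonzero, because $\Phi_{\mathbf a}$ and its conjugate have different complex poles. So $\im\Phi_{\mathbf a}$ has at most $4k-2$ zeros, counted with multiplicity. By Rolle's theorem, nearby curves meet $\R$ at most $4k-2$ times. It remains to show that they meet both $(0,\infty)$ and $(-\infty,0)$.

With $\zeta=e^{-2i\vartheta}$ we have
\[
\Phi_{\mathbf a}=\sum_j\frac{4a_j\zeta}{\big((1-i\tau_j)+(1+i\tau_j)\zeta\big)^2},\qquad|1+i\tau_j|<|1-i\tau_j| .
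\]
This function of $\zeta$ is nonconstant, holomorphic on the closed unit disc, and zero at the centre. Choose $\eta>0$ so small that $\pm\eta$ are taken inside the disc but not on its boundary. The curve $\Phi_{\mathbf a}$ has nonzero winding number about $\eta$ and about $-\eta$, and so do all nearby curves. They must therefore meet $(\eta,\infty)$ and $(-\infty,-\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(1) The unit vectors $\mathbf a$ with at most $k$ nonzero entries form a compact set. So the claim follows from Lemmas~\ref{lem-red} and~\ref{lem-cross}.

(2) Let $\tau=\frac12+ib$, so that the nome is $\mathsf q=e^{\pi i\tau}=ie^{-\pi b}$. The Fourier series give
\[
\frac{\theta_2(0)}{\theta_2''(0)}=-\frac1{\pi^2}+O(\mathsf q^2),\qquad
\frac{\theta_3(0)}{\theta_3''(0)}=-\frac1{8\pi^2\mathsf q}+O(1),\qquad
\frac{\theta_4(0)}{\theta_4''(0)}=\frac1{8\pi^2\mathsf q}+O(1).
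\]
Put $z_j=(\tau_j-\frac12)/b$ and $M=e^{\pi b}/(4\pi b)$. By \eqref{tauj}, as $b\to\infty$,
\[
z_2=i+o(1),\qquad z_3=-M+i+o(1),\qquad z_4=M+i+o(1).
\]
All three half periods are thus saddles. The minimum of $G$ is attained elsewhere, so $\tau\in\EE$.

Parametrize $\R/\pi\Z$ by $x\in\R\cup\{\infty\}$, where $\cot\vartheta=-\frac12-bx$. Then
\[
\Phi_{\mathbf a}=(b\sin\vartheta)^{-2}R(x),\qquad R(x)=\sum_j\frac{a_j}{(x-z_j)^2}.
\]
Up to a positive normalizing factor, take
\[
a_2=1,\qquad a_3=18iM^{-3},\qquad a_4=-18iM^{-3}.
\]
On the arc $I=\{|x|\ge M-3\}\cup\{\infty\}$ we have $x^2R(x)\to1$ uniformly as $b\to\infty$. Hence $\re\Phi_{\mathbf a}>0$ on $I$ for large $b$. For fixed real $\xi$,
\[
M^3\im R(\pm M+\xi)\longrightarrow\pm\Big(2-18\,\frac{\xi^2-1}{(\xi^2+1)^2}\Big)=\pm\frac{2(\xi^2-2)(\xi^2-5)}{(\xi^2+1)^2}.
\]
At $\xi=-3,-2,0,2,3$, the last fraction has the signs $+,-,+,-,+$.

Run along $I$ from $M-3$ through $\infty$ to $-M+3$. We pass ten points at which the signs of $\im\Phi_{\mathbf a}$ alternate. Fix such a large $b$. These finitely many signs, and the positivity of the real part on $I$, persist for $\Phi_{\mathbf a',\varepsilon}$ with $\mathbf a'$ near $\mathbf a$ and $\varepsilon$ small. This curve therefore meets $(0,\infty)$ at least nine times. By Lemma~\ref{lem-red} and part (1), $N=15$ on an open set.

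If we take $a_3=0$ instead, the limit at $-M+\xi$ is $-2$. There are then five sign changes, which gives $N=11$ with $k=2$. The case $k=1$ is contained in (1).

(3) Now $G$ has three critical points, all nondegenerate. The punctured torus has Euler characteristic $-1$, so there are one minimum and two saddles. The $\tau_j$ are distinct, so we can choose $j,l$ with $\im\tau_j>0>\im\tau_l$ and $\tau_j\ne\overline{\tau_l}$.

After a real linear change of $(r,s)$, the forms $r+\tau_js$ and $r+\tau_ls$ become complex multiples of $r+is$ and $r-i\rho s$, with $\rho>1$. Choose $\mathbf a$ so that $\Phi_{\mathbf a}$, extended as a homogeneous function of degree $-2$, is a positive multiple of
\[
\frac1{(r+is)^2}-\frac{\rho}{(r-i\rho s)^2}.
\]
The imaginary part of this expression is
\[
-2rs\big((r^2+s^2)^{-2}+\rho^2(r^2+\rho^2s^2)^{-2}\big),
\]
which vanishes only on the axes. On the axes the values are $(1-\rho)/r^2$ and $(\rho^{-1}-1)/s^2$, both negative. So $\Phi_{\mathbf a}$ avoids $[0,\infty)$, and so does every nearby curve. Lemma~\ref{lem-red} gives $N=0$, and Theorem~\ref{main1}(1) excludes special solutions.
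\end{proof}

\section{Spectral curves and the number of families}\label{sec-bound}

Let $S$ be the ruled surface over $E_\tau$ obtained from $\C\times\PP^1$ by the identifications
\[
(v,c)\sim(v+1,c)\sim(v+\tau,c-2\pi i).
\]
Denote its fibres by $S_v$ and the section $c=\infty$ by $C_\infty$. The form $dv\wedge dc$ shows that $K_S=-2C_\infty$, and adjunction then gives $C_\infty^2=0$. A divisor $Y$ with $Y\cdot S_v=d$ and $Y\cdot C_\infty=e$ is numerically equivalent to $dC_\infty+eS_v$. Hence
\begin{equation}\label{adj}
Y\cdot(Y+K_S)=2de-2e .
\end{equation}

The function
\[
Z=c+2\pi is=c+\frac\pi b(v-\bar v)
\]
is well defined on $S\setminus C_\infty$, and its zeros are the points with $c=-2\pi is$. We have
\[
dZ=\alpha-\bar\beta,\qquad\alpha=dc+\frac\pi b\,dv,\qquad\beta=\frac\pi b\,dv .
\]
For an effective divisor $Y$, let $\varrho(Y)=\sum(2g_i-2)$. Here $g_i$ runs over the geometric genera of the distinct components of $Y$ that are not fibres. Equivalently, $\varrho(Y)$ is the total ramification of their normalizations over $E_\tau$.

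\begin{proposition}\label{prop-count}
Let $Y$ be an effective divisor on $S$ that does not contain $C_\infty$. Put $e=Y\cdot C_\infty$ and $\ell=\varrho(Y)+2e$. Then $Z$ has at most $3\ell^2+\ell+e$ zeros on $Y\setminus C_\infty$.
\end{proposition}

\begin{proof}
A fibre contains one zero and contributes $1$ to $e$. The bound is superadditive over components. So we may assume that $Y$ is irreducible and not a fibre, and we replace it by its normalization, of genus $g$.

On $Y$ the form $\beta$ is holomorphic and nonzero. The function $Z$ is harmonic away from the poles of $c$, and is nonconstant since $\bar\partial Z\neq0$. Hence $e\ge1$. The form $\alpha$ has at most $2e$ poles and at most $\ell$ zeros, counted with multiplicity. So $\mu=\alpha/\beta$ is a meromorphic function of some degree $m$ with $1\le m\le\ell$. It is infinite at the poles of $\alpha$. Let $L=\{|\mu|=1\}$.

By Sard's theorem applied to $\arg Z$, we can choose $\kappa$ with $|\kappa|=1$ such that $U=\re(\kappa Z)$ satisfies $dU\ne0$ on $\{U=0,\ Z\ne0\}$. We also require that $\bar\kappa^2$ be a regular value of $\mu$. Then
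\[
2\,dU=\phi+\bar\phi,\qquad\phi=\kappa\alpha-\bar\kappa\beta=\kappa(\mu-\bar\kappa^2)\beta .
\]

\smallskip
\noindent\textbf{Step 1.} \emph{$U$ has at most $3\ell^2+\ell$ zeros on $L$.}

Let $\overline Y$ be the conjugate Riemann surface. Let $\Gamma$ be the normalization of
\[
\{(y,y')\in Y\times\overline Y:\ \mu(y)\overline{\mu(y')}=1\},
\]
with projections $\pi_1,\pi_2$ of degree $m$. Exchanging $y$ and $y'$ gives an antiholomorphic involution of $\Gamma$. Its fixed set $\Gamma_\R$ is a finite union of smooth circles, and $\pi_1(\Gamma_\R)=L$. The meromorphic form
\[
\Omega=\pi_1^*\phi+\pi_2^*\bar\phi
\]
restricts to $2\,d(U\circ\pi_1)$ on $\Gamma_\R$.

Every component of $\Gamma$ contains a point at which $y$ is a pole of $\alpha$. There $\mu(y')=0$, so only the first summand of $\Omega$ has a pole. Thus $\Omega$ does not vanish identically on any component.

Each ramification point $y'$ of $\mu$ is paired with at most $m$ points $y$. Hence the total ramification of $\pi_1$ is at most $m(2g-2+2m)$, and
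\[
\deg K_\Gamma\le2m(2g-2)+2m^2 .
\]
The form $\Omega$ has at most $4me$ poles, and therefore at most $2m^2+2m\ell$ zeros.

Let $y_1,\dots,y_m$ be the points where $\mu=\bar\kappa^2$. Then $\Omega$ vanishes at the $m^2-m$ points $(y_i,y_j)$ with $i\ne j$, and these are not in $\Gamma_\R$. So $U\circ\pi_1$ has at most $m^2+2m\ell+m\le3\ell^2+\ell$ critical points on $\Gamma_\R$. By Rolle's theorem on each circle, it has no more zeros than that.

\smallskip
\noindent\textbf{Step 2.} \emph{Zeros of $Z$.}

Locally $U$ is the real part of a nonconstant meromorphic function. So $\{U=0\}$ is a finite graph with analytic edges, and it has $2e$ ends at the poles.

The zeros of $Z$ stay away from the poles. If there were infinitely many, $Z$ would vanish along an arc of this graph. The Jacobian $|\alpha|^2-|\beta|^2$ of $Z$ would vanish along the arc, so the arc would lie in $L$. This contradicts Step 1.

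Now remove the zeros of $Z$ from the graph. What remains is a smooth one-dimensional manifold, and at least two ends of its arcs tend to each removed point. On an arc with both ends at zeros of $Z$, the function $\im(\kappa Z)$ has an interior extremum. At that point $dZ$ kills the tangent vector, while $dU\ne0$. Hence $|\alpha|=|\beta|\ne0$ there, and the point lies in $L$. By Step 1 there are at most $3\ell^2+\ell$ such arcs. At most $2e$ arcs join a zero to a pole. Counting ends gives the proposition.
\end{proof}

For $0\neq q\in\C^4$, let $Y_q\subset S$ be the divisor of
\[
P_q(v,c)=\sum_{j=1}^4(-1)^jq_j^2\prod_{i\ne j}\big(\theta_i'(v)-c\,\theta_i(v)\big)^2 .
\]
The coefficient of $c^6$ is a theta function of order $6$. It is nonzero because the functions $\theta_j^{-2}$ have different poles. So $Y_q$ does not contain $C_\infty$, and $d=e=6$.

\begin{lemma}\label{lem-genus}
For every $q\ne0$ we have $\varrho(Y_q)\le12$.
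\end{lemma}

\begin{proof}
Let $C_j$ be the section $c=\theta_j'/\theta_j$. The base points of the linear system $\{Y_q\}$ lie on at least two of the $C_j$, so there are finitely many. By Bertini's theorem, $Y_q$ is reduced for generic $q$.

Every fibre contains a point that lies on exactly one $C_j$. Over $v\notin E_\tau[2]$ this follows from \eqref{distinct}, and over $w_j$ we take the point $c=\infty$. If all $q_j$ are nonzero, such a point is not on $Y_q$. So a generic $Y_q$ contains no fibre.

By \eqref{DG}, the zero of $Z$ over $w_l$ lies on the three sections $C_j$ with $j\ne l$. Hence $Y_q$ has multiplicity at least $4$ at each of these four points, and each has $\delta$-invariant at least $6$. For generic $q$, the genus formula and \eqref{adj} give
\[
\varrho(Y_q)\le60-2\cdot4\cdot6=12 .
\]

Now let $q$ be arbitrary. Take disjoint small discs around the branch points of the normalized non-fibre part of $Y_q$. Choose them so that no fibre component and no point where sheets meet lies over a boundary circle. Let $q'$ be generic and close to $q$. Over a boundary circle, each of the six sheets of $Y_{q'}$ is close to a unique sheet of $Y_q$. This gives a surjection between the sets of sheets that commutes with monodromy along the circle.

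Define the index of a permutation as the number of letters minus the number of cycles. The index does not increase under such a surjection, and it is subadditive under products. So over each disc the ramification for $q$ is at most the total ramification for $q'$. Summing over the discs gives $\varrho(Y_q)\le\varrho(Y_{q'})\le12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(1) If $\nu(v)>0$, then $P_q(v,-2\pi is)=0$ by Theorem~\ref{main1}. So each class $\pm v$ with $\nu(v)>0$ gives two zeros of $Z$ on $Y_q$. By Lemma~\ref{lem-genus} we have $\ell\le24$, and Proposition~\ref{prop-count} allows at most $3\cdot24^2+24+6=1758$ zeros. There are thus at most $879$ classes. At most three of them have $\nu(v)=2$, so $N\le882$.

(2) Let $J=\{i,j\}$. The equation $F=0$ implies $AD_i=\pm BD_j$, with fixed constants $A,B\ne0$. The period lattice $\Lambda'$ of $\theta_i/\theta_j$ has index $2$ in $\Lambda$, and the elements of $\Lambda\setminus\Lambda'$ exchange the two signs. So every zero of $F$ lifts to a zero of $AD_i-BD_j$ on $E'=\C/\Lambda'$.

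The function $\psi=A\theta_i-B\theta_j$ has two zeros $z_1,z_2$ on $E'$. If $\widetilde G$ is the Green function of $E'$, then
\[
-\frac1{2\pi}\log|\psi(v)|+\frac{(\im v)^2}{2b}=\widetilde G(v-z_1)+\widetilde G(v-z_2)+\text{const}.
\]
The zeros of $AD_i-BD_j=\psi'+2\pi is\psi$ are the critical points of this function, together with $z_1$ if $z_1=z_2$. By Theorem~\ref{thmA} there are at most ten. Four of them lie over the two half periods other than $w_i$ and $w_j$. Hence $F$ vanishes on at most three classes $\pm v$. The two indices outside $J$ add at most four families, so $N\le7$. Equality occurs by Theorem~\ref{main2}(1).

(3) Fix a basis $f_1,\dots,f_n$ of $\Theta_0$, and use $f_i(z\mp v/n)$ as a basis of $\Theta_{\pm v}$. Taken modulo $\Pi$, the map $W_c$ becomes a system of $2n-1$ bilinear forms on $\C^n\times\C^n$. Their coefficients are entire in $v$ and affine in $c$.

Let $P(v,c)$ be their resultant, that is, the value of the Chow form of the Segre variety $\PP^{n-1}\times\PP^{n-1}$ \cite[Chapter~3]{GKZ}. It vanishes exactly when the forms have a common zero on this variety. It has degree $\sigma=\binom{2n-2}{n-1}$ in each form, and an invertible linear change of either group of variables multiplies it by a nonzero constant. Put
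\[
d=(2n-1)\sigma,\qquad e=\frac{2d}n=\binom{2n}n .
\]

Replacing $v$ by $v+1$ changes the two bases by constant matrices. Replacing $v$ by $v+\tau$ changes them by constant matrices and by the factors $e^{\pm2\pi iz-2\pi iv/n}$. Moreover
\[
W_{c-2\pi i}(e^{2\pi iz}f,e^{-2\pi iz}g)=W_c(f,g).
\]
It follows that, with nonzero constants $B_1$ and $B_2$,
\[
P(v+1,c)=B_1P(v,c),\qquad P(v+\tau,c-2\pi i)=B_2\exp(-2\pi i\,ev)\,P(v,c).
\]
The coefficient of $c^d$ vanishes only if $\Pi=fg$ for some $f\in\Theta_v$ and $g\in\Theta_{-v}$. This happens for only finitely many $v\in E_\tau$. Thus $P$ defines a divisor $Y$ that does not contain $C_\infty$, with $Y\cdot S_v=d$ and $Y\cdot C_\infty=e$.

Applying \eqref{adj} to the reduced non-fibre part of $Y$ gives $\varrho(Y)\le2de-2e$. Hence $\ell\le2de=ne^2$. By Proposition~\ref{prop-count}, $Z$ has at most $4n^2e^4$ zeros on $Y$. So \eqref{wr} is solvable for at most $2n^2e^4$ classes $\pm v$.

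Fix such a $v\notin\frac12\Lambda$ and put $c=-2\pi is$. For nonzero $f$ and $g$ we have $W_c(f,g)\ne0$, because $e^{2cz}f/g$ has a nontrivial multiplier. So the solutions of \eqref{wr} form a linear section of the Segre variety. This section misses a hyperplane, since $W_c(f,g)/\Pi$ is a nowhere vanishing linear form on it. It is therefore finite, with at most $\sigma\le e/2$ points. Proposition~\ref{prop-W} now gives $N\le n^2e^5$.
\end{proof}

\end{document}
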